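\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\tr{\mathsf{T}}
\def\Re{\mathrm{Re}}

\title{Return of a kicked charge to its initial velocity\\ in compactified space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charge accelerated in a compactified space keeps meeting its own radiation. We determine the cumulative effect of these encounters, without perturbation theory, for a rigid extended charge coupled to the Maxwell field on $\R^2$ times a flat torus. For a generic charge profile, any initial velocity and a kick of any strength, the velocity returns exactly to its initial value. The position does not: the particle drifts from its original worldline as $t/\ln t$. The coefficient is the impulse, less the radiated momentum, divided by an explicit tensor that is independent of the mass and shape of the particle. The results also hold in $2+1$ dimensional Minkowski space, where a return to rest had been predicted from approximate equations of motion. With three or more non-compact directions the return fails.
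\end{abstract}

\section{Introduction}

Compactifying a direction of flat space leaves the local field equations unchanged, but it changes the problem of motion. Radiation that would have escaped can wind around the space and act on its source, so a charge responds to its entire history.

Matas, M\"uller and Starkman \cite{MMS} studied this effect for a point particle on $\R^2\times S^1$. They computed the force to first order in the departure from uniform motion, keeping only the radiation zone field. They observed that the force opposes the original acceleration, and so tends to restore the original velocity. They also observed that the sum over windings diverges logarithmically, so that the accumulated effect is large. Their calculation does not determine where the motion ends up.

A related effect is known in $2+1$ dimensions. Harte, Taylor and Flanagan \cite{HTF1,HTF2} derived the self-force on a small charge, whose nonrelativistic limit is linear and has a memory decaying as $1/t$. From approximate equations of motion they concluded in \cite{HTF2} that a static charge, once kicked, returns slowly to rest. The phenomenon and its logarithmic time scale are therefore theirs. A return to rest has been proved for a scalar point source in $1+1$ dimensions \cite{FLT}.

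The standard setting for exact statements about radiation reaction is the Abraham model of a rigid extended charge; see \cite{Spohn} for a review. In $\R^3$ uniform motion is orbitally stable \cite{BG}. If the Fourier transform of the charge profile has no zeros (the Wiener condition), the acceleration relaxes \cite{KS} and the velocity tends to some limit \cite{IKM}. There are two-dimensional theorems on stability and attraction \cite{KK1,KK2,Kop}, but they assume that the total charge vanishes. This removes the long-range field responsible for the effect. We know of no nonlinear result on the late-time velocity of a particle with nonzero charge on $\R^2$ or $\R^2\times S^1$.

Here we treat the full nonlinear Abraham model on $\R^2\times\T$, where $\T$ is a flat torus of any dimension and of volume $V$. The circle, with $V=L$, is the case of \cite{MMS}. A point, with $V=1$, gives $2+1$ Minkowski space. A particle of bare mass $m>0$ and charge $Q\ne0$ moves with velocity $v_0$, $|v_0|<1$, until $t=0$. An external force $F(t)$ then acts for a finite time. With $X(t)$ the position in the covering space, we define
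\be
y(t)=X(t)-v_0t,\qquad J=\int F\,\d t,\qquad I=\int|F|\,\d t,
\ee
and the positive definite tensor
\be\label{eq:M}
M_{ij}=\frac{Q^2}{4\pi V}\,\frac{\partial^2}{\partial v_i\partial v_j}
\left.\frac{v^2-1}{\sqrt{1-v_\R^2}}\right|_{v=v_0}.
\ee
Subscripts $\R$ and $\T$ denote non-compact and compact components. We prove the following.

\begin{itemize}
\item For every smooth, compactly supported charge profile and every kick, the mean velocity over long intervals returns to $v_0$:
\be\label{eq:A1}
|y(t)-y(s)|\le \frac{C\,I\,|t-s|}{\ln(2+|t-s|)}\qquad\text{for all }s,t.
\ee
This rate is sharp, since
\be\label{eq:A2}
\limsup_{t\to\infty}\Big|\frac{\ln t}{t}\,My(t)-J\Big|\le C I^2 .
\ee

\item Suppose the profile satisfies the generic condition \eqref{eq:W}, which is weaker than the Wiener condition. Then for every kick, however strong,
\be\label{eq:B}
\lim_{t\to\infty}\dot X(t)=v_0,\qquad
My(t)=\frac{t}{\ln t}\Big(J-\frac1t\int_0^tP(s)\,\d s+o(1)\Big).
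\ee
Here $P$ is the radiated momentum defined in \eqref{eq:PLambda}, and $|P|\le I^2/[2m(1-|v_0|)]$.

\item Under the same condition, $P(t)$ converges in $2+1$ dimensions. For any torus, $P_\R(t)$ converges if $v_0$ is tangent or orthogonal to the torus. In these cases $y_\R(t)\ln t/t$ has a limit.

\item If $\R^2$ is replaced by $\R^d$ with $d\ge3$, the velocity does not return to $v_0$ after any kick with $I=|J|$ and $0<|J|<2m(1-|v_0|)$.
\end{itemize}

Section \ref{sec:model} sets up the model and its conservation laws. Section \ref{sec:torus} derives the first three results. Section \ref{sec:gen} derives the fourth and treats a scalar field. We use Heaviside--Lorentz units with the speed of light equal to one. Constants $C$ may depend on $m$, $v_0$, the profile, the torus and an arbitrary upper bound for $I$. They do not depend on time or on any other property of the kick.

\section{The Abraham model on a compactified space}
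\label{sec:model}

\subsection{Equations of motion}

The profile $\rho$ is a real, smooth, compactly supported function on $\R^2\times\T$ with $\int\rho=Q$. We choose the unit of length so that $\rho=0$ for $|x_\R|\ge1$. The profile is rigid in the frame where the identifications are purely spatial. With $v=\dot X$ and $p=mv/\sqrt{1-v^2}$, the Maxwell field has charge density $\rho(x-X)$ and current $v\rho(x-X)$, and
\be\label{eq:eom}
\dot p=F+f,\qquad f_i=\int\d x\,\rho(x-X)\,(E_i+B_{ij}v_j),\qquad B_{ij}=\partial_iA_j-\partial_jA_i .
\ee
The force $F$ is continuous, with compact support in $t\ge0$. For $t\le0$ we have $X=v_0t$, and the field is the comoving field of this uniform motion.

Our Fourier conventions are
\be
\hat\rho(k)=\int\d x\,e^{-ik\cdot x}\rho(x),\qquad
\int\d\mu=\frac1V\sum_{k_\T}\int\frac{\d^2k_\R}{(2\pi)^2}.
\ee
We call the modes with $k_\T=0$ \emph{zero modes} and the others \emph{Kaluza--Klein modes}. On the latter $|k|$ is bounded away from zero.

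For \eqref{eq:B} we will assume that
\be\label{eq:W}
\hat\rho\ \text{has no zeros on two distinct lines through the origin of the plane }k_\T=0 .
\ee
An example is $\eta=(\varphi*\varphi)^2$, with $\varphi$ a small spherical bump, because $\hat\eta\propto\hat\varphi^2*\hat\varphi^2>0$. The condition is also generic: for any $\rho$, the profile $\rho+a_0\eta+a_1\partial_1\eta+a_2\partial_2\eta$ satisfies it for almost all real $(a_0,a_1,a_2)$. Indeed, a zero at a point $\omega\neq0$ of the $k_j$ axis forces $a_0+i\omega a_j=-\hat\rho/\hat\eta$. This confines $(a_0,a_j)$ to a smooth curve parameterized by $\omega$. A zero at the origin fixes $a_0$.

\subsection{Mode amplitudes}

Let $n=k/|k|$ and $\Pi=1-nn^\tr$. In Coulomb gauge the longitudinal field exerts no net force, since its contribution to $f$ has an integrand odd in $k$. We describe the transverse field by
\be
\beta=\frac{e^{ik\cdot X}}{\sqrt2}\big(|k|\hat A+i\partial_t\hat A\big).
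\ee
The field equation $(\partial_t^2+k^2)\hat A=\hat\rho\,e^{-ik\cdot X}\Pi v$ and the self-force become
\be\label{eq:beta}
i\dot\beta=|k|(1-n\cdot v)\beta-\frac{\hat\rho}{\sqrt2}\Pi v,\qquad
f=\sqrt2\,\Re\int\d\mu\;i\hat\rho^*\big[(1-n\cdot v)\beta+n\,(v\cdot\beta)\big].
\ee
Dot products are bilinear. The comoving field of the initial motion is
\be
\beta_0=\frac{\hat\rho\,\Pi v_0}{\sqrt2\,c\,|k|},\qquad c=c(n)=1-n\cdot v_0 .
\ee
It is integrable, so the field strengths are well defined, although the total field energy diverges logarithmically at large distances. Because $\hat\rho^*\beta_0$ is real, $\beta_0$ drops out of $f$ for every $v$.

Now set $\zeta=\beta-\beta_0$ and $w=v-v_0=\dot y$. With no approximation,
\be\label{eq:zeta}
i\dot\zeta=|k|(c-n\cdot w)\zeta-\frac{\hat\rho}{\sqrt2}Nw,\qquad
Nw=N(n)w=\Pi\Big(w+\frac{n\cdot w}{c}\,v_0\Big).
\ee
The solution that vanishes for $t\le0$ is
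\be\label{eq:zetasol}
\zeta(t,k)=\frac{i\hat\rho}{\sqrt2}\int_0^t\d s\;e^{-i|k|(u_n(t)-u_n(s))}Nw(s),\qquad u_n(t)=t-n\cdot X(t).
\ee
Inserting this in $f$ gives a Volterra equation for $(X,p)$. On bounded time intervals its right hand side is bounded and Lipschitz in the supremum norm, so Picard iteration gives a unique global solution. Since $|\zeta|\le Ct|\hat\rho|$, the mode integrals below converge and may be differentiated in $t$.

The kernel of $N(n)$ is spanned by $n-v_0$. Three distinct points of a circle are never collinear, so
\be\label{eq:ker}
N(n)w=0\ \text{for three distinct unit vectors } n\in\R^2\quad\Longrightarrow\quad w=0 .
\ee

\subsection{Conservation laws}
\label{sec:cons}

Define
\be\label{eq:PLambda}
P=\int\d\mu\;n|\zeta|^2,\qquad
\Lambda=\sqrt2\,\Re\int\d\mu\;\frac{\hat\rho^*}{|k|}N^\tr\zeta ,
\ee
where $N^\tr\zeta=\zeta+n(v_0\cdot\zeta)/c$. The vector $P$ is the momentum of the field $\zeta$ generated by the kick. The vector $\Lambda$ is the cross term between $\zeta$ and the comoving field. For any bounded real function $g(n)$, equation \eqref{eq:zeta} gives
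\begin{align}
\frac{\d}{\d t}\int\d\mu\;g|\zeta|^2&=-\sqrt2\,\Re\int\d\mu\;i\hat\rho^*\,g\Big[w\cdot\zeta+\frac{(n\cdot w)(v_0\cdot\zeta)}{c}\Big],\\
\dot\Lambda&=-\sqrt2\,\Re\int\d\mu\;i\hat\rho^*(c-n\cdot w)\Big[\zeta+\frac{n\,(v_0\cdot\zeta)}{c}\Big].
\end{align}
Compare these with $f$ in \eqref{eq:beta}, where $\beta$ may be replaced by $\zeta$. For $g=c$ the first line equals $-w\cdot f$. For $g=n$ the two lines add up to $-f$.

The function $H(p)=\sqrt{m^2+p^2}-v_0\cdot p-m\sqrt{1-v_0^2}$ is nonnegative, vanishes at the initial momentum $p_0$, and has gradient $w$. Therefore
\begin{align}
H(p)+\int\d\mu\;c|\zeta|^2&=\int_0^tF\cdot w\,\d s\equiv\mathcal E(t),\label{eq:energy}\\
p-p_0+\Lambda+P&=\int_0^tF\,\d s .\label{eq:momentum}
\end{align}
The left side of \eqref{eq:energy} is the energy minus $v_0$ times the momentum, which is the Lyapunov function of \cite{BG,IKM}. Measured from the initial state, it is finite here too.

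The Hessian of $H$ is at most $1/m$, so $0\le H(p-mw)\le H(p)-mw^2/2$. Hence $\dot{\mathcal E}\le|F|\sqrt{2\mathcal E/m}$, which integrates to $\mathcal E\le I^2/2m$. We obtain, for all times,
\be\label{eq:apriori}
|w|\le\frac Im,\qquad |P|\le\int\d\mu\,|\zeta|^2\le\frac{I^2}{2m(1-|v_0|)},\qquad |v|\le\bar v<1 .
\ee
The last bound holds because $H\to\infty$ as $|p|\to\infty$. By the Cauchy--Schwarz inequality $f$ is bounded, and so is $\dot v$.

\section{Late-time motion on the torus}
\label{sec:torus}

Write $\Lambda=\Lambda_0+\Lambda_1$ for the contributions of the zero modes and the Kaluza--Klein modes. The function $\hat\rho/|k|$ is square integrable over the latter, so $|\Lambda_1|\le CI$. Equations \eqref{eq:momentum} and \eqref{eq:apriori} then give
\be\label{eq:Lambda0bound}
|\Lambda_0(t)|\le CI .
\ee
We will show that $\Lambda_0$ is a convolution of $w$ with a kernel $M/t$, up to a nonlinear error that is controlled by the energy. Inverting this convolution gives the motion.

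\subsection{Energy of the zero modes}
\label{sec:energy}

For a zero mode write $k=\omega n$ with $n=(\cos\theta,\sin\theta,0)$, so that $\d\mu=\omega\,\d\omega\,\d\theta/4\pi^2V$. Then $\hat\rho(\omega n)$ is the one-dimensional Fourier transform of the marginal $\rho_n$ of $\rho$ along $n$. This marginal is supported in $[-1,1]$ and has integral $Q$.

Fix $t$ and $n$. For a time lag $h\ge0$ put
\be\label{eq:xi}
\Delta(h)=y(t)-y(t-h),\qquad \xi=u_n(t)-u_n(t-h)=ch-n\cdot\Delta(h).
\ee
Since $1-\bar v\le\d\xi/\d h\le2$, we may use $\xi$ as the variable. Define $D(\xi)=\Delta(h(\xi))$ for $\xi\ge0$ and $D(\xi)=0$ for $\xi<0$. Its derivative $D'$ has compact support, and $|D'|\le CI$. Equation \eqref{eq:zetasol} now reads
\be
\zeta(t,\omega n)=\frac{i}{\sqrt2}\hat Y(\omega),\qquad Y=\rho_n*ND' .
\ee
For a real function $Y$, Plancherel's theorem gives
\be
[Y]^2\equiv\iint\frac{|Y(\xi)-Y(\xi')|^2}{(\xi-\xi')^2}\,\d\xi\,\d\xi'=2\int_0^\infty\omega|\hat Y|^2\,\d\omega .
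\ee
Our $Y$ vanishes for $\xi<-1$. Restricting the double integral to $\xi'<-1$ and $\xi>0$, and using \eqref{eq:apriori}, we find the Hardy inequality
\be\label{eq:hardy}
\int\d\theta\int_0^\infty\frac{|Y|^2}{1+\xi}\,\d\xi\le\int\d\theta\,[Y]^2\le CI^2 .
\ee

Next we convert this into a bound on the trajectory. Because $|D'|\le CI$, the smoothing error
\be\label{eq:eps}
\varepsilon=QND-\rho_n*ND
\ee
obeys $|\varepsilon|\le CI$. It vanishes for large $\xi$, and $\varepsilon'=QND'-Y$. Integrating from $0$ to $\xi\le2h$ gives $|QN\Delta(h)|\le CI+\int_0^{2h}|Y|\,\d\xi$. The matrix $\int N^\tr N\,\d\theta$ is positive definite by \eqref{eq:ker}, and $Q\ne0$, so
\be
|\Delta(h)|^2\le CI^2+Ch\int\d\theta\int_0^{2h}|Y|^2\,\d\xi .
\ee
Divide by $(1+h)^3$, integrate over $h$, and exchange the order of integration. With \eqref{eq:hardy} this yields
\be\label{eq:sigma}
\sigma(t)^2\equiv\int_0^\infty\frac{|y(t)-y(t-h)|^2}{(1+h)^3}\,\d h\le CI^2 .
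\ee

\subsection{Momentum of the zero modes}
\label{sec:memory}

In the same variables, \eqref{eq:zetasol} and \eqref{eq:PLambda} give
\be\label{eq:Lambda0}
\Lambda_0=\frac1{4\pi^2V}\int\d\theta\,N^\tr N\int_0^\infty K_n(\xi)D'(\xi)\,\d\xi,\qquad
K_n(\xi)=\int_0^\infty|\hat\rho(\omega n)|^2\sin\omega\xi\,\d\omega .
\ee
The function $|\hat\rho(\omega n)|^2$ is an even Schwartz function of $\omega$. Repeated integration by parts shows, uniformly in $n$, that
\be\label{eq:K}
K_n(\xi)=\frac{Q^2}{\xi}+O(\xi^{-3})\quad(\xi\to\infty),\qquad
|K_n^{(j)}(\xi)|\le\frac{C}{(1+\xi)^{j+1}}\quad(\xi\ge0,\ j\le3).
\ee
Split $K_n(\xi)=K_n(ch(\xi))+b(\xi)$. Since $D'\d\xi=w(t-h)\,\d h$, the first piece contributes a convolution in time. Thus
\be\label{eq:memory}
\Lambda_0=M\,\kappa*w+\kappa_1*w+r,\qquad \kappa(h)=\frac{1-e^{-h}}{h},
\ee
where the kernels are supported in $h\ge0$ and
\be\label{eq:Mint}
M=\frac{Q^2}{4\pi^2V}\int\frac{N^\tr N}{c}\,\d\theta,\qquad
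r=\frac1{4\pi^2V}\int\d\theta\,N^\tr\int_0^\infty b\,ND'\,\d\xi .
\ee
The matrix kernel $\kappa_1(h)=(4\pi^2V)^{-1}\int\d\theta\,N^\tr N\,[K_n(ch)-Q^2\kappa(h)/c]$ is integrable by \eqref{eq:K}, and does not depend on the kick.

The tensor $M$ is positive definite by \eqref{eq:ker}. To evaluate it, note that
\be
\frac{|Nw|^2}{c}=\frac{w^2}{c}+\frac{2(n\cdot w)(v_0\cdot w)}{c^2}-\frac{(1-v_0^2)(n\cdot w)^2}{c^3}
=(w\cdot\partial_v)^2\left.\frac{v^2-1}{2(1-n\cdot v)}\right|_{v_0}.
\ee
Since $\int\d\theta/(1-n\cdot v)=2\pi/\sqrt{1-v_\R^2}$, we recover \eqref{eq:M}.

All the nonlinearity is in $r$. Both $\xi$ and $ch$ lie between $(1-\bar v)h$ and $2h$. They differ by $n\cdot\Delta$, and $|1-c\,\d h/\d\xi|\le C|w|$. Using \eqref{eq:K} and $|\Delta|\le Ih/m$, we get
\be\label{eq:b}
b(0)=0,\qquad |b|\le\frac{C|\Delta(h(\xi))|}{(1+\xi)^2},\qquad |b'|\le\frac{CI}{(1+\xi)^2}.
\ee
Substitute $QND'=Y+\varepsilon'$ in $r$. To the first term apply the Cauchy--Schwarz inequality and \eqref{eq:hardy}. Integrate the second by parts, which produces no boundary terms. The result is
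\be\label{eq:r}
|r(t)|\le CI\sigma(t)+CI\int\d\theta\int_0^\infty\frac{|\varepsilon(\xi)|}{(1+\xi)^2}\,\d\xi\le CI^2 .
\ee
No smallness of the kick was used. Combining \eqref{eq:Lambda0bound}, \eqref{eq:memory} and \eqref{eq:r},
\be\label{eq:G}
G\equiv\kappa*w\qquad\text{satisfies}\qquad |G(t)|\le CI .
\ee

\subsection{Return of the mean velocity}
\label{sec:mean}

The Laplace transform of $\kappa$ is $\ln(1+1/\lambda)$, so that of $G$ is $\lambda\ln(1+1/\lambda)$ times that of $y$. We use the classical representation
\be
\frac1{\lambda\ln(1+1/\lambda)}=1+\int_0^1\frac{\d\nu(a)}{\lambda+a},\qquad
\d\nu(a)=\frac{\d a}{a\,[\pi^2+\ln^2(1/a-1)]}.
\ee
It follows from Cauchy's formula. The left side is analytic off $[-1,0]$, tends to $1$ at infinity, and has imaginary part $-\pi\,\d\nu/\d a$ at $\lambda=-a+i0$. Small circles around the endpoints contribute nothing in the limit. Hence
\be\label{eq:invert}
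y=G+R*G,\qquad R(t)=\int_0^1e^{-at}\,\d\nu(a)\quad(t\ge0).
\ee

The function $R$ is positive, bounded and decreasing. As $a\to0$ we have $\nu([0,a])\sim1/\ln(1/a)$. Cutting the integral at $a=1/(t\ln t)$ for a lower bound, and at $a=(\ln t)/t$ for an upper bound, gives
\be\label{eq:R}
R(t)\ln t\to1\qquad(t\to\infty).
\ee
Extend $R$ by zero to negative times. Since it decreases to zero, the $L^1$ distance between $R$ and its translate by $h$ is $2\int_0^hR$. From \eqref{eq:G}--\eqref{eq:R},
\be
|y(t)-y(t-h)|\le CI\Big(1+\int_0^hR\,\d s\Big)\le\frac{CIh}{\ln(2+h)}\qquad(h\ge1).
\ee
For $h\le1$ the same bound follows from $|w|\le I/m$. This proves \eqref{eq:A1}.

\subsection{Return of the instantaneous velocity}
\label{sec:instant}

We now assume \eqref{eq:W} and exclude persistent oscillations. The idea of combining finite radiated energy with Wiener's theorem comes from \cite{KSK,KS}. The additional input here is \eqref{eq:hardy}, which identifies the limit.

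Consider the signal emitted in the direction $n$,
\be\label{eq:S}
S_n(u)=\int_{-\infty}^\infty\rho_n(u_n(s)-u)\,Nw(s)\,\d s .
\ee
For $\xi\ge1$, the function $Y$ at time $t$ equals $S_n(u_n(t)-\xi)$. Restrict $[Y]^2$ to $\xi,\xi'\ge1$ in \eqref{eq:hardy} and let $t\to\infty$. By monotone convergence,
\be\label{eq:Sfinite}
\int\d\theta\,[S_n]^2<\infty .
\ee

Take any sequence $t_j\to\infty$. Since $w$ and $\dot w$ are bounded, a subsequence of $w(t_j+\cdot)$ converges locally uniformly to a continuous function $w^\infty$. Along it, $u_n(t_j+s)-u_n(t_j)\to u_n^\infty(s)$ and $S_n(u_n(t_j)+u)\to S_n^\infty(u)$. The limit $S_n^\infty$ is given by \eqref{eq:S} with $u_n^\infty$ and $w^\infty$, and is continuous in $(n,u)$.

The part of \eqref{eq:Sfinite} with $u,u'\ge U$ tends to zero as $U\to\infty$, and $u_n(t_j)\to\infty$ uniformly in $n$. By Fatou's lemma, $S_n^\infty$ is independent of $u$. Applied to \eqref{eq:hardy}, the same lemma gives
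\be
\int\d\theta\,|S_n^\infty|^2\int_1^\infty\frac{\d\xi}{1+\xi}<\infty .
\ee
Thus $S_n^\infty=0$ for almost every $n$, and by continuity for every $n$.

Regard $Nw^\infty/\dot u_n^\infty$ as a bounded continuous function of $u_n^\infty$. We have shown that its integral against every translate of $\rho_n$ vanishes. Wiener's theorem \cite{Rudin} states that the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\R)$. So $N(n)w^\infty=0$ for the four unit vectors on the two lines in \eqref{eq:W}, and $w^\infty=0$ by \eqref{eq:ker}. The sequence $t_j$ was arbitrary, and therefore
\be\label{eq:wzero}
w(t)\to0 .
\ee

\subsection{Drift of the position}
\label{sec:drift}

Write $\langle g\rangle_t=t^{-1}\int_0^tg\,\d s$. By \eqref{eq:R}, $R(h)\ln t\to1$ uniformly for $t/\ln^2t\le h\le t$. Smaller lags contribute $O(t/\ln^2t)$ to $R*G$. Since $G$ is bounded, \eqref{eq:invert} becomes
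\be\label{eq:yG}
y(t)=\frac t{\ln t}\big(\langle G\rangle_t+o(1)\big).
\ee
We therefore need only the time average of the momentum law \eqref{eq:momentum}.

By \eqref{eq:A1}, both $\langle w\rangle_t=y(t)/t$ and $\langle\kappa_1*w\rangle_t=(\kappa_1*y)(t)/t$ tend to zero. The difference $p-p_0$ is a constant matrix times $w$, plus $O(|w|^2)$. For the Kaluza--Klein modes, solve \eqref{eq:zeta} for the term $c|k|\zeta$ and substitute in \eqref{eq:PLambda}:
\be\label{eq:Lambda1}
\Lambda_1=\Re\int_{k_\T\ne0}\frac{\d\mu}{c\,k^2}\,\hat\rho^*N^\tr
\Big[\sqrt2\,i\dot\zeta+\hat\rho\,Nw+\sqrt2\,(k\cdot w)\zeta\Big].
\ee
The first term is the derivative of a bounded function. The second is a constant matrix times $w$. Both average to zero, and the third is $O(I|w|)$. Collecting terms and using \eqref{eq:yG},
\be\label{eq:master}
\Big|\frac{\ln t}{t}My(t)-J+\langle P\rangle_t\Big|\le\big\langle|r|+CI|w|\big\rangle_t+o(1).
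\ee
This holds for every profile. With \eqref{eq:apriori} and \eqref{eq:r} it proves \eqref{eq:A2}.

Now assume \eqref{eq:W}. By \eqref{eq:wzero}, $\Delta(h)$ and $\varepsilon(\xi)$ tend to zero as $t\to\infty$ at fixed $h$ and $\xi$. By \eqref{eq:A1}, the integrand of $\sigma^2$ is at most $C/[(1+h)\ln^2(2+h)]$, which is integrable. Also $|\varepsilon|\le CI$. Dominated convergence in \eqref{eq:r} gives $r(t)\to0$. The right side of \eqref{eq:master} then tends to zero, which completes the proof of \eqref{eq:B}.

\subsection{Convergence of the radiated momentum}
\label{sec:radiated}

We continue to assume \eqref{eq:W}. Let $Z=e^{i|k|u_n(t)}\zeta$. For a smooth weight $\chi(n)\ge0$, let $\Phi(t)=\int\d\mu\,\chi|Z|^2$, with the integral taken over either the zero modes or the Kaluza--Klein modes. For $t>T$,
\be
\Phi(t)\ge\Phi(T)+\Gamma(T,t),\qquad \Gamma(T,t)=2\,\Re\int\d\mu\,\chi\,Z(T)^*\cdot\big(Z(t)-Z(T)\big).
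\ee
If $\sup_{t>T}|\Gamma|\to0$ as $T\to\infty$, then $\liminf\Phi\ge\limsup\Phi$, and the bounded function $\Phi$ converges. From \eqref{eq:zetasol},
\be\label{eq:Gamma}
\Gamma=\int_T^t\d s\int_0^T\d s'\int\d\mu\,\chi|\hat\rho|^2\,Nw(s)\cdot Nw(s')\,\cos\big(|k|[u_n(s)-u_n(s')]\big).
\ee

\paragraph{Zero modes.}
The $\omega$ integral gives $K_n'(u_n(s)-u_n(s'))$. Integrate by parts over $s\in(T,\infty)$ and $s'\in(-\infty,T)$, using the bounded primitives $y(\min(s,t))-y(T)$ and $y(s')-y(T)$. There are no boundary terms. With $\delta_T(h)=\sup_{|s-T|\le h}|y(s)-y(T)|$, the bound on $K_n'''$ gives
\be
|\Gamma|\le C\int_0^\infty\!\!\int_0^\infty\frac{\delta_T(h)\delta_T(h')}{(1+h+h')^4}\,\d h\,\d h'
\le C\int_0^\infty\frac{\delta_T(h)^2}{(1+h)^3}\,\d h .
\ee
This tends to zero by \eqref{eq:A1}, \eqref{eq:wzero} and dominated convergence. Taking $\chi=1\pm n_i$ shows that the zero mode part of $P$ converges. This is all of $P$ in $2+1$ dimensions, and also for a charge spread uniformly over the torus.

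\paragraph{Kaluza--Klein modes.}
The waves that keep pace with the particle have directions in the set $\mathcal T=\{n:\ n_\R=v_{0\R}\}$. Suppose that $\chi$ vanishes near $\mathcal T$. The phase in \eqref{eq:Gamma} is $(s-s')(|k|-k\cdot\tilde v)$, where $\tilde v$ is the mean velocity over $[s',s]$. Its gradient in $k_\R$ is $(s-s')(n_\R-\tilde v_\R)$. By \eqref{eq:A1}, $|n_\R-\tilde v_\R|$ is bounded below on the support of $\chi$ once $s-s'$ is large.

All $k_\R$ derivatives of $n$ are bounded on these modes, and $\hat\rho$ and its $k_\R$ derivatives decay rapidly. Three integrations by parts in $k_\R$ therefore bound the mode integral by $C_\chi|w(s)|(1+s-s')^{-3}$. Hence $|\Gamma|\le C_\chi\sup_{s\ge T}|w(s)|\to0$.

\medskip
By uniform approximation, $\int\d\mu\,g|\zeta|^2$ converges for every continuous $g(n)$ that vanishes on $\mathcal T$. It also converges for $g=c$, by \eqref{eq:energy} and \eqref{eq:wzero}. If $v_{0\R}=0$ or $v_{0\T}=0$, the function
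\be
n_\R-\frac{v_{0\R}}{1-v_{0\R}^2}\,c(n)
\ee
vanishes on $\mathcal T$, so $P_\R$ converges. In both cases the mixed $\R\T$ block of \eqref{eq:M} is zero. Writing $M_\R$ for the non-compact block, we find
\be\label{eq:limit}
\lim_{t\to\infty}\frac{\ln t}{t}\,y_\R(t)=M_\R^{-1}\big(J_\R-P_\R(\infty)\big).
\ee

\subsection{Features and special cases}

Call a kick \emph{moderate} if it pushes in one fixed direction, so that $I=|J|$, and $0<|J|<2m(1-|v_0|)$. Such a kick can be relativistic. By \eqref{eq:apriori},
\be\label{eq:moderate}
\sup_t|P(t)|<|J| .
\ee
So, under \eqref{eq:W}, $|y(t)|$ lies at late times between two positive multiples of $t/\ln t$. The particle recovers its velocity while moving arbitrarily far from its old worldline in the covering space. The part of the impulse that is not radiated is held, on time average, in the cross term $\Lambda_0$.

We now specialize to $\R^2\times S^1$, with a circle of length $L$ along $\hat z$, and to the two orientations considered in \cite{MMS}.

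\paragraph{Motion along the circle.} For $v_0=v\hat z$,
\be
M=\frac{Q^2}{4\pi L}\,\mathrm{diag}\,(1+v^2,\ 1+v^2,\ 2).
\ee
The transverse drift depends on the velocity relative to the preferred frame. The radiation zone force of \cite{MMS} vanishes when the kick is also along $\hat z$, yet this component of the velocity is restored as well. There is no conflict, because that force applies to frequencies much greater than $1/L$, while $M$ comes from the limit of zero frequency.

\paragraph{Motion across the circle.} For $v_0=v\hat x$ and $\gamma=(1-v^2)^{-1/2}$,
\be
M=\frac{Q^2}{4\pi L}\,\mathrm{diag}\,(\gamma^3,\ \gamma,\ 2\gamma).
\ee

As a check, take a charge at rest in $2+1$ dimensions, where $M=Q^2/4\pi$. A small sustained step $\delta v$ in the velocity gives $-\dot\Lambda_0\simeq-M\delta v/t$. In the units of \cite{HTF1}, where $Q^2=2\pi q^2$, this is the force $-q^2\delta v/2t$ found there.

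\section{Generalizations}
\label{sec:gen}

\subsection{More non-compact dimensions}

On $\R^d\times\T$ with $d\ge3$, the equations of motion and conservation laws of Section \ref{sec:model} hold with the obvious change of $\d\mu$. Now, however, $\hat\rho/|k|$ is square integrable. The modes with $|k|\le k_0$ contribute at most $CIk_0^{(d-2)/2}$ to $\Lambda$ when $k_0$ is small.

Suppose that $w\to0$. The identity \eqref{eq:Lambda1}, applied to the modes with $|k|>k_0$, shows that their contribution averages to zero. Since $k_0$ is arbitrary, $\langle\Lambda\rangle_t\to0$, and \eqref{eq:momentum} gives $\langle P\rangle_t\to J$. For a moderate kick this contradicts \eqref{eq:moderate}, so the velocity does not return.

The effect is thus decided by the number of non-compact directions. With two of them it occurs in every space-time dimension, odd or even.

\subsection{Bulk scalar field}

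Consider the scalar model of \cite{KSK} on $\R^2\times\T$,
\be
(\partial_t^2-\nabla^2)\phi=\rho(x-X),\qquad \dot p=F+\int\d x\,\rho(x-X)\nabla\phi .
\ee
This coupling omits the proper time factor used in \cite{MMS}, and with it the infrared divergent mass shift $Q\phi$. Define $\beta$ with $\hat\phi$ in place of $\hat A$. Then
\be
\beta_0=\frac{\hat\rho}{\sqrt2\,c|k|},\qquad Nw=\frac{n\cdot w}{c},\qquad f=\sqrt2\,\Re\int\d\mu\;i\hat\rho^*n\,\zeta ,
\ee
and the evolution equation in \eqref{eq:zeta} holds with this $N$. The identities $cNw=n\cdot w$ and $nNw+(c-n\cdot w)N^\tr=n$ give \eqref{eq:energy} and \eqref{eq:momentum} as before.

For zero modes, $N$ and $u_n$ involve only non-compact components, and \eqref{eq:ker} holds with the conclusion $w_\R=0$. Sections \ref{sec:energy}--\ref{sec:instant} therefore apply to $y_\R$, with $M$ given by the non-compact block of \eqref{eq:Mint}. Thus $y_\R$ obeys \eqref{eq:A1}, and $v_\R\to v_{0\R}$ under \eqref{eq:W}.

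The compact components behave differently, because $\Lambda_0$ has none. If $w\to0$, then \eqref{eq:momentum} and \eqref{eq:Lambda1} give $\langle P_\T\rangle_t\to J_\T$. This is impossible for a moderate kick along the torus. Under \eqref{eq:W}, then, the scalar field restores the non-compact velocity but not the compact one. The radiation zone force, which points along the circle \cite{MMS}, would suggest the reverse.

\section{Discussion}

With two large dimensions, a lasting change of velocity would store a logarithmically growing momentum in the field. A finite impulse cannot supply this, and the charge is driven back to its original velocity. Energy conservation, through the Hardy inequality \eqref{eq:hardy}, bounds the nonlinear corrections for kicks of any size. The divergent winding sum of \cite{MMS} is thereby replaced by the drift law \eqref{eq:B}, and the return predicted in \cite{HTF2} is established in a nonlinear model.

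The results have several limits. They concern an extended charge with positive bare mass. The tensor $M$ does not depend on the profile, but our error constants do, and we have not taken a point limit. The rate $1/\ln t$ is proved for the mean velocity, while the instantaneous velocity is shown to converge with no rate. One expects the asymptotic regime to begin only when $M\ln t$ exceeds the renormalized mass, which at weak coupling takes an exponentially long time.

We have also not excluded that some energy remains in Kaluza--Klein waves that keep pace with the particle. This is why \eqref{eq:B} contains a time average of $P$, which we have replaced by a limit only in the cases of Section \ref{sec:radiated}. Spaces without translation invariance, such as the Klein bottle, lack the full momentum law \eqref{eq:momentum} and will need a different argument.

\end{document}
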